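\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[left=1.3in,right=1.3in,top=1.2in,bottom=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\proofpart}[2]{\par\medskip\noindent\emph{Part #1: #2}\par\nobreak\smallskip}

\begin{document}

\title[A short proof of Gromov's cube inequality]
{A short proof of Gromov's cube inequality on scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gromov's cube inequality bounds the distances between opposite faces of a
Riemannian cube in terms of a positive lower bound for its scalar curvature.
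Wang, Xie and Yu established it in all dimensions, and obtained a strict
inequality from index theory on manifolds with corners. We give a short proof
of the strict inequality with the optimal constant. It uses a single Dirac
operator on the cube, acting on sections that vanish at the boundary, with a
potential that blows up at the faces. No index theorem is needed.
\end{abstract}
\maketitle

\section{Introduction}

The cube inequality is due to Gromov \cite{Gromov4}, who proved it in dimension
$\leq 8$ with minimal hypersurfaces. Xie \cite{Xie} reached all dimensions with
a weaker constant. Wang, Xie and Yu \cite{WXY} then obtained the optimal
constant in all dimensions, and showed that equality never occurs. Recently Bi
\cite{Bi}, continuing work of Bi and Zhu \cite{BZ}, proved the non-strict
inequality by a dimension descent through singular $\mu$-bubbles, a method that
also applies to non-spin manifolds. The purpose of this paper is to give an
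elementary proof of the theorem of Wang, Xie and Yu \cite[Theorem 1.1]{WXY}.

\begin{theorem}\label{thm:cube}
Let $g$ be a smooth Riemannian metric on $I^n=[0,1]^n$, $n\geq2$, and let
$\ell_i$ be the $g$-distance between the faces $\partial_{i-}=\{x_i=0\}$ and
$\partial_{i+}=\{x_i=1\}$. If $\Sc_g\geq k>0$, then
\begin{equation}\label{eq:cube}
\sum_{i=1}^n\frac1{\ell_i^2}>\frac{kn}{4\pi^2(n-1)}.
\end{equation}
In particular, $\min_i\ell_i<2\pi\sqrt{(n-1)/k}$.
\end{theorem}

This contains both the non-strict and the strict part of
\cite[Theorem 1.1]{WXY}. The constant cannot be improved; see Remark
\ref{rk:optimal}.

The proof in \cite{WXY} involves two index problems. For the non-strict
inequality, the metric is extended to $\R^n$ by an induction over the faces that
almost preserves the $\ell_i$. The distance functions are then smoothed, and a
tangent potential is cut off by means of an auxiliary differential equation. For
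the strict inequality, a boundary value problem on the cube is solved with the
index theory for polyhedral boundaries of \cite{WXYdihedral}.

We avoid all of these steps by leaving the singularity of the potential in
place. The mechanism is visible on the interval $(0,\pi)$. There the operator
$\frac{d}{dy}-\cot y$ annihilates $\sin y$, which lies in $H^1_0$, while its
formal adjoint annihilates only the multiples of $1/\sin y$, which is not square
integrable. So the operator has index one on $H^1_0$. On the cube, Hardy's
inequality makes the corresponding operator bounded from $H_0^1$ to $L^2$, and a
linear homotopy carries it to a Euclidean box, where the variables separate.
Neither boundary terms nor corners enter the computation. Hardy's inequality
also rules out equality.

A metric that is smooth on the closed cube has dihedral angles $<\pi$. Cubes
with flattened corners, for instance those with smooth boundary, are also
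considered in \cite{WXY}. Our argument extends to them, and in fact to arbitrary
angles.

\begin{theorem}\label{thm:angles}
Let $(M,g)$ be a Riemannian manifold of dimension $n\geq2$ without boundary. Let
$\Phi\colon I^n\to M$ be a continuous injection that is a smooth embedding on
the open cube, and put $X=\Phi(I^n)$. Let $\ell_i$ be the infimum of the lengths
of curves in $X$ from $\Phi(\partial_{i-})$ to $\Phi(\partial_{i+})$. If
$\Sc_g\geq k>0$ on $X$, then \eqref{eq:cube} holds.
\end{theorem}

The $\square^{n-m}$ inequality for higher indices \cite[Theorem 1.2]{WXY} is a
separate statement, which we do not treat.

Several ingredients are borrowed. Dirac operators with potentials were applied
to sharp width estimates by Cecchini \cite{Cecchini} and Zeidler \cite{Zeidler};
see also \cite{CZ}. The operator with one tangent potential for each pair of
faces comes from \cite{WXY}, as does the use of the Penrose operator in the
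equality case. The factor $n/(n-1)$ is Friedrich's \cite{Friedrich}; see
\cite{Bar} for open manifolds. Potentials that become infinite at the faces are
familiar for $\mu$-bubbles \cite{Gromov4,Bi}, and Dirac operators confined by
potentials of size $1/\dist$ are studied in \cite{NNO}. Our Euclidean model is a
Witten deformation \cite{Witten}, solved by the classical factorization of the
square well \cite{CKS}. The contribution of this paper is to pose the index
problem on $H^1_0$, together with the homotopy that solves it and the resulting
proof of strictness.

\section{Proof of Gromov's cube inequality}\label{sec:cube}

This section is devoted to Theorem \ref{thm:cube}. We write
\[
a_i=\pi/\ell_i,\qquad \rho_i=\min\{x_i,1-x_i\}.
\]
The space $H^1_0$ is the $H^1$-closure of the smooth sections with compact
support in the open cube, and $\|\cdot\|$ is the $L^2$-norm. All smooth metrics
on $I^n$ give the same spaces $H_0^1$ and $L^2$, with equivalent norms. We use
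three standard facts.

\smallskip\noindent\emph{Hardy's inequality.} Applying the classical inequality
$\int_0^bu^2/x^2\leq4\int_0^b(u')^2$, valid when $u(0)=0$, to both halves of
each segment in the $x_i$-direction gives
\begin{equation}\label{eq:hardy}
\|\psi/\rho_i\|\leq C\|\psi\|_{H^1}\qquad\text{for }\psi\in H^1_0.
\end{equation}

\smallskip\noindent\emph{Stability of the index} \cite[Section 19.1]{Hormander}.
Let $T_t\colon H^1_0\to L^2$ be a norm-continuous path of bounded operators such
that
\begin{equation}\label{eq:apriori}
\|\psi\|_{H^1}\leq C\big(\|T_t\psi\|+\|\psi\|\big).
\end{equation}
Since $H^1_0\subset L^2$ is compact, each $T_t$ has closed range and
finite-dimensional kernel. The index
$\dim\ker T_t-\dim\operatorname{coker}T_t\in\mathbb Z\cup\{-\infty\}$ is
independent of $t$.

\smallskip\noindent\emph{The Lichnerowicz formula}
\cite[Sections II.4 and II.8]{LM}. Let $E$ be the trivial bundle with fiber
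$\Lambda^*\R^n$. Let $\varepsilon_j$ be exterior multiplication by the $j$-th
basis vector, let $\iota_j$ be its adjoint, and put
\[
c_j=\varepsilon_j-\iota_j,\qquad \hat c_j=\varepsilon_j+\iota_j .
\]
These $2n$ orthogonal matrices anticommute with each other, and $c_j^2=-1$,
$\hat c_j^2=1$. Given a metric $g$, let $e_1,\dots,e_n$ be the Gram--Schmidt
orthonormalization of the coordinate frame. Put $c(\sum v_je_j)=\sum v_jc_j$,
identify covectors with vectors, and define
\[
\nabla_V=\partial_V+\frac14\sum_{j,l}g(\nabla^g_Ve_j,e_l)\,c_jc_l,
\qquad D=\sum_jc_j\nabla_{e_j}.
\]
Thus $E$ is a spinor bundle with its spin connection and Dirac operator. The
operator $D$ is formally self-adjoint, anticommutes with each $\hat c_i$, and
satisfies $D^2=\nabla^*\nabla+\Sc_g/4$. Hence
\begin{equation}\label{eq:lich}
\|D\psi\|^2=\|\nabla\psi\|^2+\frac14\int\Sc_g|\psi|^2
\qquad\text{for }\psi\in H^1_0.
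\end{equation}
The Penrose operator $\cP_V\psi=\nabla_V\psi+\frac1nc(V)D\psi$ satisfies
$|\nabla\psi|^2=|\cP\psi|^2+\frac1n|D\psi|^2$, as one sees by expanding the
square. So $\Sc_g\geq k$ implies
\begin{equation}\label{eq:friedrich}
\|D\psi\|^2\geq\frac n{n-1}\|\cP\psi\|^2+\frac{kn}{4(n-1)}\|\psi\|^2
\qquad\text{for }\psi\in H^1_0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
We construct one section $\psi$. Its existence gives the non-strict inequality,
and its behavior at the faces excludes equality.

\proofpart{1}{$\geq$ inequality}

Let $r_{i\pm}=\dist_g(\cdot,\partial_{i\pm})$, and consider the Lipschitz
functions
\[
\theta_i=\frac{\pi\,r_{i-}}{r_{i-}+r_{i+}}\colon I^n\to[0,\pi].
\]
Since $r_{i-}+r_{i+}\geq\ell_i$, we have almost everywhere
\[
|d\theta_i|_g=\pi\,\frac{|r_{i+}\,dr_{i-}-r_{i-}\,dr_{i+}|_g}{(r_{i-}+r_{i+})^2}
\leq\frac{\pi}{r_{i-}+r_{i+}}\leq a_i.
\]
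Join $(g,\theta_i)$ linearly to the Euclidean box with side lengths $\ell_i$:
\[
g_t=(1-t)\sum_j\ell_j^2\,dx_j^2+tg,\qquad
\theta_{i,t}=(1-t)\pi x_i+t\theta_i,\qquad 0\leq t\leq1.
\]
The gradient bound holds along the whole path. Indeed, by convexity of the
square,
\begin{equation}\label{eq:grad}
d\theta_{i,t}(V)^2\leq(1-t)\pi^2dx_i(V)^2+t\,d\theta_i(V)^2\leq a_i^2\,g_t(V,V).
\end{equation}
As $g$ is comparable to the Euclidean metric, $\theta_i$ is comparable to $x_i$
and $\pi-\theta_i$ is comparable to $1-x_i$. Therefore, with $C$ independent of
$t$,
\begin{equation}\label{eq:compare}
C^{-1}\rho_i\leq\sin\theta_{i,t}\leq C\rho_i,\qquad
|\theta_i-\pi x_i|\leq C\rho_i.
\end{equation}
Let $D_t$ be the Dirac operator of $g_t$, and define
\[
B_t=D_t-\sum_{i=1}^na_i\cot(\theta_{i,t})\,\hat c_i.
\]
This operator exchanges the even and odd parts of $E$. Denote by $B_t^+$ its
restriction to even sections, with values in odd sections.

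\begin{claim}\label{cl:estimate}
The operators $B_t\colon H^1_0\to L^2$ are bounded and norm-continuous in $t$.
For $\psi\in H^1_0$, with norms and Clifford multiplication taken with respect
to $g_t$,
\begin{equation}\label{eq:main}
\|B_t\psi\|^2\geq\|D_t\psi\|^2-\sum_ia_i^2\|\psi\|^2
+\frac12\sum_i\Big\|\frac{a_i\hat c_i\psi-c(d\theta_{i,t})\psi}{\sin\theta_{i,t}}\Big\|^2.
\end{equation}
\end{claim}

By \eqref{eq:compare}, both $\cot\theta_{i,t}$ and its $t$-derivative
$(\pi x_i-\theta_i)/\sin^2\theta_{i,t}$ are bounded in absolute value by
$C/\rho_i$. The coefficients of $D_t$ are smooth on $[0,1]\times I^n$. So the
first assertion follows from \eqref{eq:hardy}.

For the same reason, every term in \eqref{eq:main} is continuous on $H^1_0$, and
we may take $\psi$ smooth with compact support in the open cube. We drop the
subscript $t$. The functions $f_i=-a_i\cot\theta_i$ are locally Lipschitz in the
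open cube, and
\[
f_i^2=\frac{a_i^2}{\sin^2\theta_i}-a_i^2,\qquad
df_i=\frac{a_i\,d\theta_i}{\sin^2\theta_i}.
\]
The symmetric endomorphism $F=\sum f_i\hat c_i$ satisfies $F^2=\sum f_i^2$ and
$DF+FD=\sum c(df_i)\hat c_i$. Integrating by parts, we obtain
\[
\|B\psi\|^2=\|D\psi\|^2-\sum_ia_i^2\|\psi\|^2
+\sum_i\int\frac{a_i^2|\psi|^2-a_i\langle\hat c_i\psi,c(d\theta_i)\psi\rangle}
{\sin^2\theta_i}.
\]
The last numerator equals
\[
\tfrac12\big|a_i\hat c_i\psi-c(d\theta_i)\psi\big|^2
+\tfrac12\big(a_i^2-|d\theta_i|^2\big)|\psi|^2,
\]
whose second term is nonnegative by \eqref{eq:grad}. This proves Claim
\ref{cl:estimate}.

\begin{claim}\label{cl:model}
The operator $B_0^+$ has nonzero kernel and dense range.
\end{claim}

In the coordinates $y_i=\pi x_i$ we have
\[
B_0=\sum_ia_i(\varepsilon_iA_i+\iota_iA_i^*),\qquad
A=\frac d{dy}-\cot y,\qquad A^*=-\frac d{dy}-\cot y,
\]
where $A_i$ and $A_i^*$ act in the variable $y_i$. The even section
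$\prod_i\sin y_i$ of degree zero lies in $H^1_0$ and is annihilated by $B_0$.

For $m\geq1$ put $u_m=\sin my$ and $v_m=Au_m$, so that $v_1=0$. Since
$A^*A=-\frac{d^2}{dy^2}-1$, we have $A^*v_m=(m^2-1)u_m$. There is a polynomial
$p_m$ of degree $m-1$ such that
\[
u_m=\sin y\;p_m(\cos y),\qquad v_m=-\sin^2y\;p_m'(\cos y).
\]
Thus $u_m$ and $v_m$ are smooth on $[0,\pi]$ and vanish at its endpoints. By the
Weierstrass approximation theorem, each of the families $\{u_m\}_{m\geq1}$ and
$\{v_m\}_{m\geq2}$ spans a dense subspace of $L^2(0,\pi)$.

Let $\omega_J$, for $J\subset\{1,\dots,n\}$, be the standard basis of
$\Lambda^*\R^n$. Consider the sections
\[
\phi=\prod_{i\in J}v_{m_i}(y_i)\prod_{i\notin J}u_{m_i}(y_i)\;\omega_J,
\qquad m_i\geq2\text{ for }i\in J.
\]
They lie in $H^1_0$, and their span is dense in $L^2$ and invariant under $B_0$.
The $n$ summands of $B_0$ anticommute, so
\[
B_0^2\phi=\sum_ia_i^2\big(\varepsilon_i\iota_iA_iA_i^*
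+\iota_i\varepsilon_iA_i^*A_i\big)\phi=\mu\phi,
\qquad \mu=\sum_ia_i^2(m_i^2-1).
\]
If $\phi$ is odd, then $J\neq\varnothing$, so $\mu>0$ and
$\phi=B_0^+(\mu^{-1}B_0\phi)$. This proves Claim \ref{cl:model}.

\smallskip
By Claim \ref{cl:estimate} and \eqref{eq:lich} for the metrics $g_t$, the path
$B_t^+$ satisfies \eqref{eq:apriori}. In particular $B_0^+$ has closed range. By
Claim \ref{cl:model} it is therefore surjective, and its index is positive. Hence
the index of $B_1^+$ is positive, and there is a nonzero $\psi\in H^1_0$ with
$B_1\psi=0$. Inserting $\psi$ into \eqref{eq:main} and using
\eqref{eq:friedrich}, we find
\begin{equation}\label{eq:final}
\begin{split}
\Big(\sum_ia_i^2-\frac{kn}{4(n-1)}\Big)\|\psi\|^2
\geq{}&\frac n{n-1}\|\cP\psi\|^2\\
&+\frac12\sum_i\Big\|\frac{a_i\hat c_i\psi-c(d\theta_i)\psi}{\sin\theta_i}\Big\|^2.
\end{split}
\end{equation}
Since $a_i=\pi/\ell_i$, this gives \eqref{eq:cube} with $\geq$ in place of $>$.

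\proofpart{2}{Strict inequality}

Suppose that the two sides of \eqref{eq:cube} are equal. Then \eqref{eq:final}
gives $\cP\psi=0$ and $a_i\hat c_i\psi=c(d\theta_i)\psi$ almost everywhere. Put
$w=\prod_i\sin\theta_i$, which is positive and Lipschitz in the open cube. The
equation $B_1\psi=0$ becomes
\[
D\psi=\sum_i\cot\theta_i\;c(d\theta_i)\psi=c(d\log w)\psi.
\]
As $\cP\psi=0$, for every smooth vector field $V$ we get
\[
V|\psi|^2=2\langle\nabla_V\psi,\psi\rangle
=\frac2n\big\langle c(d\log w)\psi,c(V)\psi\big\rangle
=\frac2n\,V(\log w)\,|\psi|^2.
\]
So the function $w^{-2/n}|\psi|^2\in W^{1,1}_{\mathrm{loc}}$ has zero weak
differential. It is constant, and the constant is positive because $\psi\neq0$.
By \eqref{eq:compare}, there is $\kappa>0$ such that
\[
\|\psi/\rho_1\|^2\geq\kappa\int_{I^n}\rho_1^{2/n-2}\prod_{i\geq2}\rho_i^{2/n}\,dx.
\]
This integral diverges, since $2/n-2\leq-1$. That contradicts Hardy's inequality
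\eqref{eq:hardy} and completes the proof.
\end{proof}

\begin{remark}\label{rk:spectral}
The curvature bound was not used to construct $\psi$. So by \eqref{eq:main},
every smooth Riemannian cube carries a nonzero $\psi\in H^1_0$ with
\[
\|D\psi\|^2\leq\pi^2\sum_i\ell_i^{-2}\,\|\psi\|^2.
\]
\end{remark}

\begin{remark}\label{rk:optimal}
Optimality is shown in \cite{WXY} with the warped products of \cite{GromovMI}.
For $0<l<\pi/n$, the metric $ds^2+\cos^{4/n}(ns/2)\,|dx|^2$ on
$[-l,l]\times[0,R]^{n-1}$ has scalar curvature $n(n-1)$. If we let $R\to\infty$
and then $l\to\pi/n$, the sum $\sum\ell_i^{-2}$ tends to $n^2/4\pi^2$.
\end{remark}

\section{Proof of the inequality for arbitrary angles}

In this section we deduce Theorem \ref{thm:angles} from Remark \ref{rk:spectral}
by exhausting $X$ with smooth cubes.

\begin{proof}[Proof of Theorem \ref{thm:angles}]
Since $X$ is compact and contractible, $TM$ is trivial near $X$. We may thus
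replace $M$ by a connected neighborhood of $X$ that carries a smooth orthonormal
frame, oriented compatibly with $\Phi$. Define $\nabla$, $D$ and $\cP$ on $M$
from this frame by the formulas of Section \ref{sec:cube}.

For small $\delta>0$, let $\ell_{i,\delta}$ be the distances between opposite
faces in the smooth Riemannian cube $X_\delta=\Phi([\delta,1-\delta]^n)$. Curves
of bounded length joining such faces, parametrized at constant speed,
subconverge as $\delta\to0$ to a curve in $X$ joining the corresponding faces of
$X$. Length is lower semicontinuous, so
$\liminf_{\delta\to0}\ell_{i,\delta}\geq\ell_i$.

On $X_\delta$, our frame differs from the Gram--Schmidt frame by a map to
$\mathrm{SO}(n)$. This map lifts to $\mathrm{Spin}(n)$, and the lift is an
isometry of $E$ intertwining the two Dirac operators. Hence Remark
\ref{rk:spectral} provides $H^1$-sections $\psi_\delta$ on $M$, supported in
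$X_\delta$, with
\[
\|\psi_\delta\|=1,\qquad \|D\psi_\delta\|^2\leq\pi^2\sum_i\ell_{i,\delta}^{-2}.
\]

Suppose that \eqref{eq:cube} fails. Then
$\limsup_{\delta\to0}\|D\psi_\delta\|^2\leq kn/(4(n-1))$. By \eqref{eq:lich} the
$\psi_\delta$ are bounded in $H^1$, and by \eqref{eq:friedrich} we have
$\|\cP\psi_\delta\|\to0$. A subsequence converges, weakly in $H^1$ and strongly
in $L^2$, to a section $\psi$ supported in $X$ with $\|\psi\|=1$ and $\cP\psi=0$
on all of $M$. Taking the divergence of $\nabla_V\psi=-\frac1nc(V)D\psi$ gives
$\nabla^*\nabla\psi=\frac1nD^2\psi$ in the sense of distributions. By the
Lichnerowicz formula, this reads
\[
\nabla^*\nabla\psi=\frac{\Sc_g}{4(n-1)}\,\psi\qquad\text{on }M,
\]
so $\psi$ is smooth. Aronszajn's theorem \cite{Aronszajn} states that a solution
of a smooth linear system with the Laplacian as principal part, on a connected
manifold, is zero if it vanishes on a nonempty open set. Since $\psi$ vanishes on
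the nonempty open set $M\setminus X$, this contradicts $\|\psi\|=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aronszajn}
N.~Aronszajn.
A unique continuation theorem for solutions of elliptic partial differential
equations or inequalities of second order.
\emph{J. Math. Pures Appl. (9)}, 36:235--249, 1957.

\bibitem{Bar}
C.~B\"ar.
Spectral bounds for Dirac operators on open manifolds.
\emph{Ann. Global Anal. Geom.}, 36:67--79, 2009.

\bibitem{Bi}
Y.~Bi.
A note on the cube inequality.
arXiv:2610.28390, 2026.

\bibitem{BZ}
Y.~Bi and J.~Zhu.
Positive scalar curvature obstructions via singular dimension descent.
arXiv:2606.20528, 2026.

\bibitem{Cecchini}
S.~Cecchini.
A long neck principle for Riemannian spin manifolds with positive scalar
curvature.
\emph{Geom. Funct. Anal.}, 30:1183--1223, 2020.

\bibitem{CZ}
S.~Cecchini and R.~Zeidler.
Scalar and mean curvature comparison via the Dirac operator.
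\emph{Geom. Topol.}, 28:1167--1212, 2024.

\bibitem{CKS}
F.~Cooper, A.~Khare, and U.~Sukhatme.
Supersymmetry and quantum mechanics.
\emph{Phys. Rep.}, 251:267--385, 1995.

\bibitem{Friedrich}
T.~Friedrich.
Der erste Eigenwert des Dirac-Operators einer kompakten, Riemannschen
Mannigfaltigkeit nichtnegativer Skalarkr\"ummung.
\emph{Math. Nachr.}, 97:117--146, 1980.

\bibitem{GromovMI}
M.~Gromov.
Metric inequalities with scalar curvature.
\emph{Geom. Funct. Anal.}, 28:645--726, 2018.

\bibitem{Gromov4}
M.~Gromov.
Four lectures on scalar curvature.
In \emph{Perspectives in Scalar Curvature}, Vol.~1, pages 1--514.
World Scientific, 2023.

\bibitem{Hormander}
L.~H\"ormander.
\emph{The Analysis of Linear Partial Differential Operators III}.
Springer, 1985.

\bibitem{LM}
H.~B. Lawson, Jr. and M.-L. Michelsohn.
\emph{Spin Geometry}.
Princeton University Press, 1989.

\bibitem{NNO}
G.~Nenciu, I.~Nenciu, and R.~Obermeyer.
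Essential self-adjointness of symmetric first-order differential systems and
confinement of Dirac particles on bounded domains in $\R^d$.
arXiv:2010.09816, 2020.

\bibitem{WXYdihedral}
J.~Wang, Z.~Xie, and G.~Yu.
On Gromov's dihedral extremality and rigidity conjectures.
arXiv:2112.01510, 2021.

\bibitem{WXY}
J.~Wang, Z.~Xie, and G.~Yu.
A proof of Gromov's cube inequality on scalar curvature.
\emph{J. Differential Geom.}, 128, 2024. arXiv:2105.12054.

\bibitem{Witten}
E.~Witten.
Supersymmetry and Morse theory.
\emph{J. Differential Geom.}, 17:661--692, 1982.

\bibitem{Xie}
Z.~Xie.
A quantitative relative index theorem and Gromov's conjectures on positive
scalar curvature.
arXiv:2103.14498, 2021.

\bibitem{Zeidler}
R.~Zeidler.
Width, largeness and index theory.
\emph{SIGMA}, 16:Paper No.~127, 2020.

\end{thebibliography}
\end{document}
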